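# Dynamics of supertubes at finite coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The oscillations of a 2-charge supertube are known at zero coupling and, in supergravity, for a thin tube. We study them in the fully backreacted geometry at every coupling. For an arbitrary profile we map the perturbation equation to linearized Yang–Mills theory in flat space, and prove that it has no undamped or growing oscillations. Short waves circle the tube in the free string period plus a term of order $g^2$, which is smallest for the round tube. For the round tube we construct the oscillation modes and find their frequencies and widths at large mode number. They are exponentially long lived outside a window of couplings and broad inside it, and we locate the edges of this window exactly.

## 1 Introduction

Bound states of two charges come in continuous families. At zero coupling they are supertubes of arbitrary shape [2], and at finite coupling they are the geometries of Lunin and Mathur [3]. Giusto, Mathur and Srivastava (GMS) [1] asked how such a state moves when energy is added to it. Extending [4], they showed that at $g=0$ every motion is periodic, with period

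$$\Delta t=\frac{E}{2m_d}=\pi\alpha' E \tag{1.1}$$

in the NS1-P frame. Here $E$ is the energy and $m_d$ is the mass per unit length of the dipole charge. They recovered (1.1) from supergravity for a tube thin enough to be treated as straight.

For a closed tube they conjectured that the oscillation always leaks to infinity, and that it becomes a broad resonance when the tube is thick. They also argued that the long lived modes of the deep throat belong to a second phase, whose excitations are pairs of NS5 branes. Our aim is to replace these estimates by a calculation valid at all couplings.

### 1.1 Earlier work

Waves on asymptotically flat 2-charge geometries have been studied mainly for a minimally coupled scalar on the round tube [5–8]. In particular, [6] found very long lived modes near the zero energy null geodesics. Other trapped geodesics were found in [7, 8], and [8] notes circular orbits lying on the ring itself for equal charges. Such a scalar is a probe, and does not displace the tube.

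Oscillations of the tube itself have been treated in probe or near-ring limits [9, 10], and through a near-BPS effective action for decoupled fivebranes [11]. To our knowledge the GMS perturbation equation has not been solved for a closed tube at finite coupling.

### 1.2 Results

We compactify on a circle of radius $R_y$ and a $T^4$ of volume $(2\pi)^4V$, and define

$$\ell=\alpha' E,\qquad R=\frac1{m_{NS5}}=\frac{g^2\alpha'^3}{VR_y}. \tag{1.2}$$

We hold the profile $F(v)$ fixed, so that $R$ measures the coupling. The profile is smooth, has no self-intersections, and has $\dot F\neq0$. As in [1], the perturbations are polarized along $T^4$ and smeared over the compact directions.

**(i)** For every profile and coupling, the non-BPS perturbation equation is exactly the linearized Yang–Mills equation about an abelian field in flat space.

**(ii)** For every profile and every $R>0$, each finite energy mode $e^{-i\omega t}$ with $\omega\ne0$ and ${\rm Im}\,\omega\ge0$ is pure gauge. This proves the leakage conjecture of [1] at the level of modes.

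**(iii)** For every profile and coupling there is a ray that runs along the tube. Its period, which is the period of short waves, is

$$\Delta t=\pi\ell+\frac{R}{4\pi}\,I,\qquad I=\oint\!\!\oint\frac{|\dot F(v)-\dot F(\tilde v)|^2}{|F(v)-F(\tilde v)|^2}\,dv\,d\tilde v . \tag{1.3}$$

Moreover $\Delta t\ge\pi(\ell+R)$, with equality only for the round tube. This result builds on the near-tube metric of [3, 12].

**(iv)** Take the round tube of radius $a$, for which $\ell\ge2a$, and let $|\ell-R|\ne2a$. For every large enough angular momentum $m$ there is an outgoing mode with

$$\omega_m=\frac{2m}{\ell+R}+\frac{S(\ell+R)+S(\ell-R)-2S(\ell)}{R(\ell+R)}+o(1), \tag{1.4}$$

where

$$S(x)=\sqrt{x^2-4a^2}\quad(|x|\ge2a),\qquad S(x)=-i\sqrt{4a^2-x^2}\quad(|x|<2a). \tag{1.5}$$

For $|\ell-R|<2a$ the width therefore tends to a nonzero constant as $m\to\infty$. For $|\ell-R|>2a$ it is exponentially small:

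$$-{\rm Im}\,\omega_m=e^{-\Gamma m+O(\log m)},\qquad \Gamma=\frac{2|\ell-R|}{\ell+R}(\zeta-\tanh\zeta),\qquad \cosh\zeta=\frac{|\ell-R|}{2a}. \tag{1.6}$$

## 2 The perturbation equation for an arbitrary profile

### 2.1 The background

Let $u=t+y$ and $v=t-y$, and let $x^i$ be the four noncompact spatial coordinates. The NS1-P solution in six dimensions is [1, 3]

$$ds^2=H^{-1}\left[-du\,dv+K\,dv^2+2A\,dv\right]+dx^idx^i,\qquad e^{-2\Phi}=H,$$

$$B=\tfrac12(H^{-1}-1)\,du\wedge dv+H^{-1}dv\wedge A, \tag{2.1}$$

with $A=A_idx^i$ and

$$(H-1,\;K,\;A_i)=\frac{Q_1}{L}\int_0^L\frac{(1,\;|\dot F|^2,\;-\dot F_i)}{|x-F(v)|^2}\,dv . \tag{2.2}$$

Here $L=2\pi n_1R_y$, $Q_1=g^2\alpha'^3n_1/V$, and $Q_p$ is $Q_1$ times the mean of $|\dot F|^2$. In these variables

$$R=\frac{2\pi Q_1}{L},\qquad \ell=\frac1{2\pi}\int_0^L(1+|\dot F|^2)\,dv=\frac{Q_1+Q_p}{R}. \tag{2.3}$$

A non-BPS vibration along $T^4$ is described by the gauge field called $\mathcal A^-$ in [1]. Its field strength $G=d\mathcal A^-$ obeys

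$$\nabla^\mu(e^{-2\Phi}G_{\mu\lambda})-\tfrac12e^{-2\Phi}(dB)^{\mu\nu}{}_\lambda\,G_{\mu\nu}=0 . \tag{2.4}$$

### 2.2 Mapping to Yang–Mills theory

The background is a chiral null model [13], and is built from a flat space Maxwell field. This has been related to the double copy in [14]. The potential is

$$C=(H-1)\,du+K\,dv+2A ,$$

and $C_{\mu\nu}=\partial_\mu C_\nu-\partial_\nu C_\mu$ obeys $\partial^\mu C_{\mu\nu}=0$ away from the tube. Define the vector fields

$$D_\mu=\partial_\mu+C_\mu\partial_u,\qquad [D_\mu,D_\nu]=C_{\mu\nu}\,\partial_u . \tag{2.5}$$

Their dual one-forms are $\theta^u=(du-K\,dv-2A)/H$, $\theta^v=dv$ and $\theta^i=dx^i$. In this frame the metric (2.1) has the constant flat components $\eta_{\mu\nu}$. From now on all indices refer to this frame.

Let $n=\partial_u$. This is a null Killing vector, with dual one-form $-dv/2H$. We have $B=\frac12(\theta^u-du)\wedge dv$ and $d\theta^u=-C_{\mu\nu}\theta^\mu\wedge\theta^\nu/2H$. Therefore

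$$(dB)_{\mu\nu\lambda}=C_{\mu\nu}n_\lambda+C_{\nu\lambda}n_\mu+C_{\lambda\mu}n_\nu . \tag{2.6}$$

The density $e^{-2\Phi}\sqrt{-g}$ is constant, so the $D_\mu$ are divergence free with respect to it. Together with (2.5) this gives

$$e^{2\Phi}\nabla_\mu(e^{-2\Phi}G^{\mu\lambda})=D_\mu G^{\mu\lambda}+\tfrac12n^\lambda C_{\mu\nu}G^{\mu\nu}.$$

The last term cancels against the first term of (2.6), and (2.4) becomes

$$D^\mu G_{\mu\lambda}-C_{\nu\lambda}\mathcal E^\nu=0,\qquad \mathcal E_\nu\equiv n^\mu G_{\mu\nu}.$$

Let $W_\mu$ be the frame components of $\mathcal A^-$. Then

$$G_{\mu\nu}=D_\mu W_\nu-D_\nu W_\mu-C_{\mu\nu}\,n\!\cdot\! W,\qquad \mathcal E_\nu=\partial_uW_\nu-D_\nu(n\!\cdot\! W). \tag{2.7}$$

On substitution the terms containing $n\cdot W$ cancel, and we obtain

$$D^2W_\lambda-D_\lambda(D\!\cdot\! W)+2[D_\lambda,D_\mu]W^\mu=0 . \tag{2.8}$$

On a $y$-independent mode $e^{-i\omega t}$ we have $\partial_u=-i\omega/2$. So $D_\mu$ is a gauge covariant derivative with charge $\omega/2$, and (2.8) is the equation for the charged component of a linearized $SU(2)$ gauge field. Gauge transformations act as $W\to W+D\alpha$. This is result (i).

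### 2.3 The boundary condition at the tube

Let $\rho$ be the flat distance from the tube. In our variables the straight tube solution of [1] is

$$W=\chi\,C,\qquad \chi\propto e^{ikz-i\omega t-\tilde k\rho},\qquad \tilde k^2=k^2-\omega^2 , \tag{2.9}$$

where $z$ runs along the tube. The pole of $W$ along $C$ describes the displacement of the string. The gauge transformation with $\partial_u\alpha=-\chi$ removes this pole and leaves $W=\partial\alpha$, which is bounded.

For a general tube we allow the same kind of pole and no other. That is, we require that in some gauge

$$W=O(1),\qquad \partial W=O(1/\rho)\qquad(\rho\to0). \tag{2.10}$$

In this gauge $n\cdot W=W_u/H=O(\rho)$, so (2.7) gives

$$\mathcal E=O(1),\qquad G=O(1/\rho). \tag{2.11}$$

## 3 Coupling to radiation modes

We now prove (ii). Take a mode obeying (2.10), with $G$ square integrable outside a large ball. It suffices to show that $\mathcal E=0$, because then $-\frac{i\omega}2G=\mathcal L_nG=d\mathcal E=0$.

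### 3.1 Growing modes

Contracting the Maxwell stress tensor with $n$ gives the current

$$J_\mu={\rm Re}\,(\bar G_{\mu\lambda}\mathcal E^\lambda)-\tfrac14n_\mu\bar G_{\nu\lambda}G^{\nu\lambda}.$$

By (2.4), the divergence of $e^{-2\Phi}J$ is proportional to the real part of

$$(dB)^{\mu\nu\lambda}G_{\mu\nu}\bar{\mathcal E}_\lambda=(C^{\mu\nu}G_{\mu\nu})\,n\!\cdot\!\bar{\mathcal E}+2C^{\nu\lambda}\mathcal E_\nu\bar{\mathcal E}_\lambda .$$

The first term is zero and the second is imaginary. So the current is conserved.

By (2.11), $J^i=O(1/\rho)$ and $J^t=O(1/\rho^2)$. The flux into the tube therefore vanishes, and $J^t$ is integrable. The flux at infinity vanishes along a sequence of spheres, since $J^i$ is integrable there. As $J\propto e^{2t\,{\rm Im}\,\omega}$, we get

$${\rm Im}\,\omega\int J^t\,d^4x=0 . \tag{3.1}$$

The slices of constant $t$ are spacelike, because $g^{tt}=|A|^2-H(1+K)<0$ by the Cauchy–Schwarz inequality applied to (2.2). Let $N$ be their unit normal, and write $n\propto N+e$ with $e$ a unit spatial vector. Let $\perp$ label the four remaining directions. Then $-J^t$ is a positive multiple of

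$$\tfrac12|G(N+e,\perp)|^2+\tfrac12|G(N,e)|^2+\tfrac14|G_{\perp\perp}|^2 .$$

For ${\rm Im}\,\omega>0$, (3.1) makes this expression vanish. Hence $\mathcal E=0$.

### 3.2 Real frequencies

Choose the gauge $W_u=0$. Then $W=2i\mathcal E/\omega$ is square integrable at infinity. The $u$ component of (2.8) gives

$$D\!\cdot\! W=-2W_j\partial_j\log H .$$

Since $D\cdot W=i\omega HW_v+D_jW_j$, this determines $W_v$ from the $W_j$. Eliminating $W_v$ from the spatial components gives the closed system

$$\left[(\partial-i\omega A)^2+\omega^2H(1+K)\right]W_i-D_i(D\!\cdot\! W)+2\partial_i\log H\,(D\!\cdot\! W-D_jW_j)-i\omega C_{ij}W_j=0 . \tag{3.2}$$

Its principal part is the flat Laplacian. At large $|x|$ the vector $w=(W_1,\dots,W_4)$ obeys

$$|(\nabla^2+\omega^2)w|\le{\rm const}\,|x|^{-2}(|w|+|\nabla w|). \tag{3.3}$$

Interior elliptic estimates show that $\nabla w$ is also square integrable. Appendix A then shows that $w=0$ outside a ball.

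The coefficients of (3.2) are real analytic on the complement of the tube, and this complement is connected. So $w=0$ everywhere. Then $W_v=0$ as well, which completes the proof of (ii).

## 4 Period of the oscillations

### 4.1 The ray on the tube

Short wavelength solutions of (2.8) follow rays with

$$|p-\omega A|^2=\omega^2H(1+K).$$

These are the null geodesics with $p_y=0$ of the dual D1-D5 metric

$$ds^2=\frac{-(dt-A)^2+(dy+\mathcal B)^2}{\sqrt{H(1+K)}}+\sqrt{H(1+K)}\,dx^idx^i,\qquad d\mathcal B=-*_4dA . \tag{4.1}$$

We use the following results of [12], which builds on [3]. When $y$ has period $2\pi R$, the metric (4.1) is regular. The $y$ circle shrinks to zero exactly on the two dimensional surface $\mathcal S$ given by $x=F(v)$. The metric induced on $\mathcal S$ is (eqs. (2.12) and (2.20) of [12])

$$ds^2=|\dot F|\,dv\,(T\,dv-2\,dt),\qquad T(v)=1+|\dot F(v)|^2+\frac{Q_1}{L}\int_0^L\frac{|\dot F(v)-\dot F(\tilde v)|^2}{|F(v)-F(\tilde v)|^2}\,d\tilde v . \tag{4.2}$$

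The surface $\mathcal S$ is the fixed set of the isometries generated by $\partial_y$, so it is totally geodesic. Every null curve on a two dimensional Lorentzian surface is a geodesic of that surface. Hence both families of null curves of (4.2) are geodesics of (4.1), and both have $p_y=0$.

The curves $v={\rm const}$ are the zero energy geodesics of [6]. Like a BPS deformation, they stay at one point of the tube. The other family obeys $dt=\frac12T\,dv$ and travels around the tube. Integrating over one circuit and using (2.3) gives (1.3).

The integral $I$ depends only on the profile. So the correction to the free string period is exactly linear in $g^2$.

### 4.2 A lower bound on the period

Fix $0<s<L$ and let $X_s(v)=F(v+s)-F(v)$. This closed curve avoids the origin and has zero mean. Its direction $\hat X_s$ therefore lies in no open hemisphere. A closed curve on the unit sphere with this property has length at least $2\pi$ [15]. So

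$$\int_0^L\frac{|\dot X_s|^2}{|X_s|^2}\,dv\;\ge\;\int_0^L|\partial_v\hat X_s|^2\,dv\;\ge\;\frac{4\pi^2}{L}. \tag{4.3}$$

Integrating over $s$ gives $I\ge4\pi^2$, that is, $\Delta t\ge\pi(\ell+R)$.

Suppose $I=4\pi^2$. By continuity, equality holds in (4.3) for every $s$, and also in the limit $X_s/s\to\dot F$. Then the curve has constant speed, constant curvature and total curvature $2\pi$. By Fenchel's theorem it is planar, so it is a circle traversed once. Conversely, that circle has $I=4\pi^2$. This completes (iii).

For constant speed, $I/2$ is the first of the decomposed Möbius energies of Ishizeki and Nagasawa, for which the circle is known to be the minimizer [16].

## 5 Oscillations of the round supertube

### 5.1 Separating the equation

Take $F_1+iF_2=ae^{2\pi iv/L}$ and use units with $a=1$, so that $R=\sqrt{Q_1Q_p}$. Introduce coordinates $\xi_1\ge0\ge\xi_2\ge-1$ by

$$x^1+ix^2=\sqrt{(1+\xi_1)(1+\xi_2)}\,e^{i\phi},\qquad x^3+ix^4=\sqrt{-\xi_1\xi_2}\,e^{i\psi}.$$

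The tube is at $\xi_1=\xi_2=0$. Let $j'$ denote the index other than $j$, and put $d_j=\xi_j-\xi_{j'}$. Then (2.2) gives

$$H=1+Q_1/d_1,\qquad K=Q_p/d_1,\qquad A=-R(1+\xi_2)\,d\phi/d_1 .$$

Boost to coordinates $t'+y'=\sqrt{Q_1/Q_p}\,u$ and $t'-y'=\sqrt{Q_p/Q_1}\,v$, and define

$$\sigma_j=\frac{dt'-(1+\xi_{j'})\,d\phi}{d_j}.$$

Then $C=2R\sigma_1$, and the flat metric is

$$\eta=\sum_jd_j\left[\frac{d\xi_j^2}{4\xi_j(1+\xi_j)}-(1+\xi_j)\sigma_j^2\right]-\xi_1\xi_2\,d\psi^2+dy'^2 . \tag{5.1}$$

The phase of a mode is

$$\vartheta=m\phi-\omega t=m\phi-\varepsilon t'+\kappa y',\qquad \varepsilon=\omega\ell/2,\qquad \kappa^2=\varepsilon^2-\omega^2 .$$

We use the ansatz of Lunin and of Frolov, Krtouš, Kubizňák and Santos [17], which was extended to vector equations with torsion in [18]. The method is theirs, and we check directly that it applies to (2.8). It is based on the two-form

$$h=x^idx^i\wedge dt'-dx^1\wedge dx^2=\tfrac12\sum_jd_j\,d\xi_j\wedge\sigma_j .$$

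Since $d\sigma_1=-\sum_jd\xi_j\wedge\sigma_j/d_1$, the matrices $h_{\mu\nu}$ and $C_{\mu\nu}$ commute.

Set $W_{y'}=0$. In the other five directions impose

$$(1+i\beta h)W=D\Psi, \tag{5.2}$$

with $\beta$ a constant. We have $\partial_\lambda h_{\mu\nu}=\eta_{\lambda\mu}(dt')_\nu-\eta_{\lambda\nu}(dt')_\mu$ in these five directions. Applying $D^2+2[D,D]$ to (5.2), and using the fact that $D\Psi$ solves (2.8), gives

$$(1+i\beta h)\left(D^2W+2[D,D]W\right)=D\left(D^2\Psi-2i\beta W^{t'}\right)+2i\beta\,(D\!\cdot\! W)\,dt' .$$

The matrix $1+i\beta h$ is invertible on a dense set. So (2.8) holds provided

$$D\!\cdot\! W=0,\qquad D^2\Psi=2i\beta W^{t'} . \tag{5.3}$$

Now take $\Psi=e^{i\vartheta}Z_1(\xi_1)Z_2(\xi_2)$. Then

$$D\Psi=e^{i\vartheta}\sum_jZ_{j'}\left(Z_j'\,d\xi_j-ik_jZ_j\sigma_j\right),\qquad k_j=\varepsilon(1+\xi_j)-b_j,$$

with $b_1=m-\omega R$ and $b_2=m$. Write

$$W=e^{i\vartheta}\sum_jZ_{j'}\left[\frac{U_j\,d\xi_j}{2(1+\xi_j)}+iV_j\sigma_j\right], \tag{5.4}$$

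and require, for each $j$,

$$V=\beta\xi U-kZ,\qquad 2(1+\xi)Z'=U+\beta V,\qquad 2(\xi U)'=\Lambda Z+\frac{kV}{1+\xi}. \tag{5.5}$$

The first two equations are equivalent to (5.2). From (5.1),

$$D\!\cdot\! W=e^{i\vartheta}\sum_j\frac{Z_{j'}}{d_j}\left[2(\xi U)'-\frac{kV}{1+\xi}\right]_j,\qquad W^{t'}=-ie^{i\vartheta}\sum_j\frac{Z_{j'}V_j}{d_j},$$

$$D^2\Psi=e^{i\vartheta}\sum_j\frac{Z_{j'}}{d_j}\left[4\big(\xi(1+\xi)Z'\big)'+\frac{k^2Z}{1+\xi}\right]_j-\kappa^2\Psi .$$

The third equation of (5.5) gives $D\cdot W=0$, because $\sum_j1/d_j=0$. The system (5.5) also implies

$$4\big(\xi(1+\xi)Z'\big)'+\frac{k^2Z}{1+\xi}=\Lambda Z+2\beta V+(\beta^2\Lambda-2\beta\varepsilon)\,\xi Z .$$

Since $\sum_j\xi_j/d_j=1$, the second condition in (5.3) reduces to

$$\beta^2\Lambda-2\beta\varepsilon=\kappa^2 . \tag{5.6}$$

Finally we eliminate $U$ and $V$. With $P=1+\beta^2\xi$,

$$4P\left(\frac{\xi(1+\xi)}{P}Z'\right)'+\left[\xi\Big(\omega^2-\frac{b^2}{1+\xi}\Big)+k(0)^2-\Lambda+\frac{2\beta k}{P}\right]Z=0 . \tag{5.7}$$

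The zero of $P$ is only an apparent singularity, since (5.5) is regular there.

### 5.2 Boundary conditions

At infinity we take the outgoing solution, with $Z_1\sim e^{i\omega\sqrt{\xi_1}}$ times a power. At $\xi_2=-1$ the exponents of (5.5) are $\pm m/2$. We take the solution with exponent $m/2$, for which $W$ vanishes to high order on the axis. Both choices depend holomorphically on the parameters.

At $\xi_j=0$ one solution is analytic and the other has a logarithm. We require both $Z_j$ to be analytic there. These are two conditions on the two unknowns $\omega$ and $\Lambda$.

Such a solution obeys (2.10). Indeed, subtracting the pure gauge field $D\Psi$ leaves the $y'$ component $-i\kappa\Psi$, together with

$$\beta e^{i\vartheta}\sum_jZ_{j'}\left[-\frac{V_j\,d\xi_j}{2(1+\xi_j)}+i\xi_jU_j\sigma_j\right].$$

The $\xi_j$ are smooth away from the tube, and near it $d_1\approx2\rho$. There $d\xi_j$ and $\xi_j\sigma_j$ are bounded, with derivatives of order $1/\rho$.

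The solutions constructed below have $\beta\ne0$ and $k_j(0)\ne0$, and they are not pure gauge. If $W=D\alpha$, the $\sigma_j$ components would make $V_j/(k_jZ_j)$ a constant. Its value at $\xi=0$ is $-1$, so $U\equiv0$. The last equation of (5.5) would then force $Z\equiv0$.

### 5.3 The frequencies

Let $m\to\infty$ with

$$\omega=\omega_0m+\delta,\qquad \omega_0=\frac2{\ell+R},\qquad \Lambda=k_2(0)^2+mc,$$

where $(\delta,c)$ lies in a bounded set of $\mathbb C^2$. We solve (5.6) by $\beta=(\varepsilon+\sqrt{\varepsilon^2+\Lambda\kappa^2})/\Lambda$. Then

$$k_{1,2}(0)=\pm\tfrac12\omega R+\tfrac12(\ell+R)\delta,\qquad \beta\to S(\ell)/R .$$

In the variable $s=m\xi$, equation (5.7) tends to

$$(sZ_s)_s+(\lambda_j-\gamma_j^2s)Z=0, \tag{5.8}$$

with

$$4\lambda_1=-c+\omega_0S(\ell)+2R\delta,\qquad 4\gamma_1=\omega_0S(\ell-R),$$

$$4\lambda_2=-c-\omega_0S(\ell),\qquad 4\gamma_2=\omega_0S(\ell+R).$$

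Our assumption $|\ell-R|\neq2$ means that $\gamma_1\neq0$.

Appendix B shows that the solutions chosen at $\xi=\infty$ and $\xi=-1$, suitably normalized, converge to

$$e^{-\gamma_1s}\,\mathcal U\Big(\tfrac12-\tfrac{\lambda_1}{2\gamma_1},1,2\gamma_1s\Big),\qquad e^{\gamma_2s}\,\mathcal U\Big(\tfrac12+\tfrac{\lambda_2}{2\gamma_2},1,-2\gamma_2s\Big). \tag{5.9}$$

Here $\mathcal U$ is Tricomi's function. The convergence is locally uniform in $s\ne0$ and in $(\delta,c)$.

Work near the point $(\delta_*,c_*)$ at which $\lambda_1=\gamma_1$ and $\lambda_2=-\gamma_2$. At this point the functions (5.9) are pure exponentials. Normalize $Z_1=1$ at $s=1$ and $Z_2=1$ at $s=-1$. Let $Z_{\rm reg}$ be the analytic solution with $Z_{\rm reg}(0)=1$. The coefficient of the logarithm in $Z_j$ is the constant Wronskian

$$\mathcal W_j=\frac{\xi(1+\xi)}{P}\left(Z_{\rm reg}Z_j'-Z_{\rm reg}'Z_j\right).$$

Evaluating it at $|s|=1$ shows that the holomorphic map $(\delta,c)\mapsto(\mathcal W_1,\mathcal W_2)$ converges uniformly to the corresponding map for (5.9).

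The coefficient of $\log z$ in $\mathcal U(\alpha,1,z)$ at $z=0$ is minus the reciprocal Gamma function of $\alpha$. This has a simple zero at $\alpha=0$. The map $(\delta,c)\mapsto(\lambda_1,\lambda_2)$ is invertible. So the limiting map has a nondegenerate zero at $(\delta_*,c_*)$.

A nondegenerate zero of a holomorphic map persists under uniformly small perturbations. Hence for all large $m$ there is an exact mode, and its parameters tend to $(\delta_*,c_*)$. The condition $\lambda_1-\lambda_2=\gamma_1+\gamma_2$ gives

$$\delta_*=\frac{S(\ell+R)+S(\ell-R)-2S(\ell)}{R(\ell+R)},$$

which proves (1.4).

### 5.4 The widths

Now let $|\ell-R|>2$, so that $\delta_*$ is real. For real $(\delta,c)$ equation (5.7) is real, and so is $\mathcal W_2$. Evaluating $\mathcal W_1$ at $s=1$ gives

$${\rm Im}\,\mathcal W_1=Z_{\rm reg}(1/m)\,\mathcal J,\qquad \mathcal J=\frac{\xi(1+\xi)}{P}\,{\rm Im}\,(\bar Z_1Z_1') .$$

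The flux $\mathcal J$ is independent of $\xi>0$, and $Z_{\rm reg}(1/m)$ is of order one. Appendix B shows that

$$\mathcal J=e^{-\Gamma m+O(\log m)}, \tag{5.10}$$

with $\Gamma$ as in (1.6).

Write $z=(\delta,c)$. The holomorphic map $\frac12[\mathcal W(z)+\overline{\mathcal W(\bar z)}]$ has the same limit as $\mathcal W$. Its zero $z^\sharp$ near $(\delta_*,c_*)$ is unique, and therefore real. At this point $\mathcal W(z^\sharp)=(i\,{\rm Im}\,\mathcal W_1,0)$.

The Jacobian of $\mathcal W$ tends to a real invertible matrix, with $\partial_\delta\mathcal W_2\to0$. So the true zero has

$${\rm Im}\,\delta=-\frac{{\rm Im}\,\mathcal W_1}{\partial_\delta\mathcal W_1}\,(1+o(1)).$$

An outgoing mode with ${\rm Im}\,\omega>0$ would have finite energy, and Section 3 excludes this. So the sign is negative, and (1.6) follows.

## 6 Comparing the gravity and microscopic pictures

We first identify the mode (1.4). Let $\ell>2a$ and take $R\to0$ in this formula. The second term is $O(R)$, so $\omega\to2m/\ell$, which is the free string frequency. By Section 5.2, $W=-\frac{i\omega}2\Psi C$ plus bounded terms. By (5.9), $\Psi$ falls off as $e^{-\tilde k\rho}$. We thus recover the thin tube oscillation (2.9).

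In the opposite limit $R\to\infty$, (1.4) gives $\omega\approx(2m+2)/R$. These are throat frequencies, spaced by the energy $2m_{NS5}$ of a fivebrane pair.

Between the two limits, the level spacing $\Delta\omega=2/(\ell+R)$ obeys

$$\frac1{\Delta\omega}=\frac1{\Delta E_{\rm osc}}+\frac1{\Delta E_{NS5\overline{NS5}}}. \tag{6.1}$$

Here $\Delta E_{\rm osc}=2/(\alpha'E)$ and $\Delta E_{NS5\overline{NS5}}=2m_{NS5}$ are the two microscopic thresholds that were compared in [1]. The spacing therefore passes smoothly from one threshold to the other.

The sharp change occurs in the width. Let $M_1$ and $M_P$ be the masses of the winding and momentum charges. Then $\ell=\alpha'(M_1+M_P)$ and $a=\alpha'\sqrt{M_1M_P}$. The window $|\ell-R|<2a$ becomes

$$\left(\sqrt{M_1}-\sqrt{M_P}\right)^2<\frac1{\alpha'm_{NS5}}<\left(\sqrt{M_1}+\sqrt{M_P}\right)^2 . \tag{6.2}$$

Its centre is exactly the point where the two thresholds are equal. Inside it, the damping per period is

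$$-{\rm Im}\,\omega\;\Delta t\;\to\;\frac{\pi}{R}\sqrt{4a^2-(\ell-R)^2}. \tag{6.3}$$

This confirms the sequence of long lived, broad and again long lived excitations proposed in [1], and refines it in three ways.

- At large $m$ the weak and strong coupling modes lie on one branch, since (1.4) is continuous in $R$.
- For $M_1=M_P$ the window reaches down to $R=0$, so there is no weakly coupled phase with widths exponentially small in $m$.
- For very unequal masses the window is narrow, and the damping (6.3) is small throughout it.

## 7 Discussion

We have extended the supertube period (1.1) to all couplings and all profiles in the short wave limit, and we have shown that no oscillation mode is undamped. For the round tube we have constructed the modes themselves. Their spacing agrees with (1.3), which we derived independently.

Several questions remain open. For a general profile, (1.3) is a statement about rays. We have not constructed the corresponding resonances, whose widths should depend on the transverse stability of the ray. For the round tube we worked at large $m$ and fixed coupling, and did not follow an individual mode through the edges of (6.2).

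We imposed the boundary condition (2.10) in the NS1-P frame, as a generalization of the one in [1], and did not derive it from smoothness in the D1-D5 frame. Supersymmetry suggests that vibrations in the noncompact directions have the same spectrum, but we have not shown this. We have also not addressed the conjecture of [1] on drift modes of 3-charge states.

## Appendix A. Absence of square integrable tails

We show that a solution of (3.3), with $\omega\neq0$ real and with $w,\nabla w$ square integrable, vanishes outside a ball. We use Kato's method [19], with weights adapted to the gradient term.

Scale so that $\omega^2=1$ and put $r=|x|$. Regard $\varphi=r^{3/2}w$ as a function of $r$ with values in $L^2(S^3;\mathbb C^4)$. Let $\mathsf B=\frac34-\nabla^2_{S^3}$ and $[\varphi]^2=(\varphi,\mathsf B\varphi)/r^2$. Then

$$\varphi''+(1-\mathsf B/r^2)\varphi=q,\qquad \|q\|\le{\rm const}\,r^{-2}\left(\|\varphi'\|+\|\varphi\|+[\varphi]\right).$$

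The function $\mathsf E=\|\varphi'\|^2+\|\varphi\|^2-[\varphi]^2$ is integrable. For large $r$,

$$(r\mathsf E)'=\|\varphi'\|^2+\|\varphi\|^2+[\varphi]^2+2r\,{\rm Re}(q,\varphi')\ge0 .$$

A positive value of $\mathsf E$ would then give $\mathsf E\ge{\rm const}/r$, which is not integrable. Hence $\mathsf E\le0$ for all large $r$.

Next let $\psi=e^{\Omega}\varphi$, where $\Omega'=Nr^{-2/3}$ and $N>0$. Define

$$\mathsf E_N=\|\psi'\|^2+\left(1-r^{-1}+\Omega'^2-\Omega''\right)\|\psi\|^2-[\psi]^2 .$$

Differentiating gives

$$(r^2\mathsf E_N)'=(2r+4r^2\Omega')\|\psi'\|^2+\left(2r-1+\big(r^2(\Omega'^2-\Omega'')\big)'\right)\|\psi\|^2-2r\,{\rm Re}(\psi,\psi')+2r^2{\rm Re}(e^\Omega q,\psi')$$

$$\ge r\|\psi'\|^2+\left(r-1+\tfrac23r\,\Omega'^2\right)\|\psi\|^2-2r^2\|e^\Omega q\|\,\|\psi'\| .$$

Wherever $\mathsf E_N\ge0$, the definition of $\mathsf E_N$ bounds $[\psi]$. This gives

$$r^2\|e^\Omega q\|\le{\rm const}\left(\|\psi'\|+(1+\Omega')\|\psi\|\right).$$

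So there is an $r_1$, independent of $N$, beyond which $\mathsf E_N$ stays positive once it is positive.

Suppose $\varphi(r_2)\ne0$ for some $r_2\ge r_1$. We have

$$e^{-2\Omega}\mathsf E_N=\mathsf E+\Omega'(\|\varphi\|^2)'+\left(2\Omega'^2-\Omega''-r^{-1}\right)\|\varphi\|^2 .$$

For large $N$ this is positive at $r_2$, and hence at all larger $r$. Fix such an $N$. The last bracket is negative for large $r$. Also $(\|\varphi\|^2)'\le0$ at arbitrarily large $r$, because $\|\varphi\|^2$ is integrable. At those radii $\mathsf E>0$, which is a contradiction.

## Appendix B. The separated equations at large $m$

Put $\tau=\log(1+\xi)$, $Y=(\xi/P)^{1/2}$ and $w=YZ$. Equation (5.7) becomes $w_{\tau\tau}=fw$, with

$$f=f_0-\frac{e^\tau}{4\xi}\left[k(0)^2-\Lambda+\frac{2\beta k}{P}\right]+\frac{Y_{\tau\tau}}{Y},\qquad f_0=\tfrac14\left(b^2-\omega^2e^\tau\right). \tag{B.1}$$

**The paths.** We choose paths that run outward to the far end of each problem, and on which

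$${\rm Re}(\sqrt{f_0}\,d\tau)\ge c_0|\sqrt{f_0}\,d\tau|$$

for a fixed $c_0>0$. It suffices to check this with $\omega$ and $b$ replaced by their real leading terms.

For $j=2$ we have $\omega_0<1$, so ${\rm Re}f_0\ge{\rm const}\,m^2$ for ${\rm Re}\,\tau\le0$. Take $\sqrt{f_0}$ with negative real part. Use a path that starts along the negative real axis and runs to ${\rm Re}\,\tau=-\infty$ with slope at most $\frac12$. The zeros of $P$ are spaced by $2\pi i$ and are bounded away from $\tau=0$, so the path can keep a fixed distance from them.

For $j=1$ take $\sqrt{f_0}=-\frac i2\sqrt{\omega^2(1+\xi)-b^2}$. Use rays $\xi=\xi_0+\sigma e^{i\pi/4}$, $\sigma\ge0$, which start in the sector $0\le\arg\xi\le\pi/4$ and keep a fixed distance from the zero of $f_0$. On such a ray

$$\arg(\sqrt{f_0}\,d\tau)=-\tfrac\pi4+\tfrac12\arg\big(\omega^2(1+\xi)-b^2\big)-\arg(1+\xi)\in\left[-\tfrac{3\pi}8,\tfrac\pi4\right].$$

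**Size of the corrections.** Near these paths $|f_0|$ is comparable to $m^2(1+|e^\tau|)$. We also have $k(0)^2-\Lambda=O(m)$, $e^\tau/\xi=O(1+|\tau|^{-1})$ and $Y_{\tau\tau}/Y=O(1+|\tau|^{-2})$. For $j=2$ the ratio $\beta e^\tau/P$ is bounded. For $j=1$ we have $\beta k/P=O(m(1+|\xi|))$.

Let $\epsilon=(1+|\tau|^{-1})/m$. Where $\epsilon$ is small, these bounds and Cauchy's estimate give

$$f=f_0\,(1+O(\epsilon)),\qquad |f_\tau|=O(\epsilon)\,|f|^{3/2}.$$

**The logarithmic derivative.** The function $\Theta=-w_\tau/(w\sqrt f)$ obeys

$$\Theta_\tau=\sqrt f\,(\Theta^2-1)-\Theta\,\frac{f_\tau}{2f}.$$

For the solutions chosen in Section 5.2, $\Theta\to1$ at the far end of the path.

Consider the circle $|\Theta-1|=M\epsilon$, where $M$ is a large fixed constant and $\epsilon$ is evaluated at the start of the path. On this circle $|\Theta-1|$ increases strictly in the outward direction. So $\Theta$ cannot enter the disc from outside, and it must lie inside along the whole path. Thus

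$$w_\tau/w=-\sqrt{f_0}\,(1+O(\epsilon)). \tag{B.2}$$

**Convergence.** Normalize $(Z,Z_s)$ to unit length at $|s|=1$. Every sequence with $m\to\infty$ has a subsequence that converges to a nonzero solution of (5.8). By (B.2), the limit for $j=1$ has $Z_s/Z=-\gamma_1+O(1/|s|)$ along $\arg s=\pi/4$. The limit for $j=2$ has $Z_s/Z=\gamma_2+O(1/|s|)$ along $s<0$.

With the branch (1.5), ${\rm Re}(\gamma_1e^{i\pi/4})>0$ both inside and outside the window. So each limit is the unique solution that decays along its ray, and is proportional to (5.9). All the estimates are uniform in $(\delta,c)$.

**The flux.** Let the parameters be real and $|\ell-R|>2$. Then $f_0$ has a zero at a real point $\tau_*>0$. At a fixed real $\tau_1>\tau_*$, (B.2) gives

$$\mathcal J={\rm Im}(\bar w\,w_\tau)=|w(\tau_1)|^2\,|f_0|^{1/2}\,(1+O(1/m)).$$

Integrate (B.2) from $|s|$ of order one to $\tau_1$, along a path in the sector that passes above $\tau_*$. The errors add up to $O(\log m)$. Deforming the integral of $\sqrt{f_0}$ to the real axis, we find

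$$\log\mathcal J=-\int_0^{\tau_*}\sqrt{b_1^2-\omega^2e^\tau}\,d\tau+O(\log m).$$

The integral equals $2|b_1|(\zeta-\tanh\zeta)$, with $\cosh\zeta=|b_1|/\omega$. Since $b_1=m(\ell-R)/(\ell+R)+O(1)$, this proves (5.10).

## References

1. S. Giusto, S. D. Mathur and Y. K. Srivastava, *Dynamics of supertubes*, hep-th/0510235.
2. D. Mateos and P. K. Townsend, hep-th/0103030; D. Mateos, S. Ng and P. K. Townsend, hep-th/0112054.
3. O. Lunin and S. D. Mathur, hep-th/0109154.
4. B. C. Palmer and D. Marolf, hep-th/0403025.
5. O. Lunin and S. D. Mathur, hep-th/0107113.
6. F. C. Eperon, H. S. Reall and J. E. Santos, arXiv:1607.06828; J. Keir, arXiv:1609.01733.
7. F. C. Eperon, arXiv:1702.03975.
8. M. Bianchi and G. Di Russo, arXiv:2212.07504.
9. Y. K. Srivastava, hep-th/0611320.
10. S. D. Mathur and D. Turton, arXiv:1310.1354.
11. E. J. Martinec and Y. Zigdon, arXiv:2411.16630.
12. O. Lunin, J. Maldacena and L. Maoz, hep-th/0212210.
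13. G. T. Horowitz and A. A. Tseytlin, hep-th/9409021.
14. K. Lee, arXiv:1807.08443.
15. R. A. Horn, *On Fenchel's theorem*, Amer. Math. Monthly 78 (1971) 380.
16. A. Ishizeki and T. Nagasawa, J. Knot Theory Ramifications 25 (2016) 1650009; see also arXiv:2002.09153.
17. O. Lunin, arXiv:1708.06766; V. P. Frolov, P. Krtouš, D. Kubizňák and J. E. Santos, arXiv:1804.00030.
18. R. Cayuso et al., arXiv:1906.10072 and arXiv:1912.08224; O. Lunin and J. Tian, arXiv:2012.15083.
19. T. Kato, Comm. Pure Appl. Math. 12 (1959) 403; M. S. P. Eastham and H. Kalf, *Schrödinger-type operators with continuous spectra*, Pitman (1982).
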